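# Formal singular vectors and $\mathfrak n$-cohomology of completed Verma modules over symmetrizable Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xiao proved that, for a semisimple Lie algebra, the solutions of the singular vector equations in truncated formal power series are spanned by the Weyl group orbit of $1$. We solve the same problem for every symmetrizable Kac–Moody algebra and every highest weight. We also compute all the higher cohomology of the system. The Weyl group orbit spans the solutions only in finite type. For an affine algebra at noncritical level there is exactly one solution, up to a scalar, for each weight on the Casimir quadric. These solutions form a single algebraic family, which contains every singular vector of every noncritical Verma module.

## 1. Introduction

### The problem

Let $\mathfrak g=\bar{\mathfrak n}\oplus\mathfrak h\oplus\mathfrak n$ be the complex Kac–Moody algebra of a symmetrizable $n\times n$ generalized Cartan matrix $A$. We use the notation of [K]. We identify $\mathfrak h$ with $\mathfrak h^*$ by a standard invariant form, and write $|\nu|^2=(\nu|\nu)$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. Let $Q_{\mathbb C}=\bigoplus_i\mathbb C\alpha_i$, and let $\mathfrak g=\bigoplus_j\mathfrak g_j$ be the grading by height.

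Choose dual bases $e_a\in\mathfrak g_{\beta_a}$ of $\mathfrak n$ and $f_a\in\mathfrak g_{-\beta_a}$ of $\bar{\mathfrak n}$. For the simple roots, take $e_i,f_i$ to be the Chevalley generators multiplied by a common positive number. The PBW theorem identifies the Verma module $M_\lambda$ with $\mathbb C[x_a]$, and $\mathfrak g$ acts by differential operators.

Now allow monomials $\prod_a x_a^{k_a}$ in which the exponents of the simple root variables are arbitrary complex numbers. The other exponents lie in $\mathbb N$ and almost all vanish. Such a monomial has

$$\text{degree }\sum k_a,\qquad \text{content }\sum k_a\beta_a,\qquad \text{depth }\sum k_a(\operatorname{ht}\beta_a-1)\in\mathbb N .$$

Let $\widehat S_z$ be the space of all formal linear combinations of monomials of content $z\in Q_{\mathbb C}$. Its only monomial of depth zero is $x^z=\prod x_i^{z_i}$, where $z=\sum z_i\alpha_i$. The action on $M_\lambda$ extends to

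$$\widehat M_\lambda=\bigoplus_{z\in Q_{\mathbb C}}\widehat S_z ,$$

and $\widehat S_z$ has weight $\lambda-z$ (Section 2). In finite type, this module is the span of the weight vectors in Xiao's space $\mathcal A_1$.

For $\mu\in\lambda+Q_{\mathbb C}$ put
$$H^k(\lambda,\mu)=H^k(\mathfrak n,\widehat M_\lambda)_\mu .$$
Thus $H^0(\lambda,\mu)$ is the space of formal solutions of weight $\mu$ of the system $e_1F=\dots=e_nF=0$. Depth gives each $H^k(\lambda,\mu)$ a complete separated filtration, and we set

$$\Pi_{\lambda,\mu}(u,q)=\sum_{k,N}\dim\operatorname{gr}^NH^k(\lambda,\mu)\,u^kq^N .$$

### Previous results

Malikov, Feigin and Fuchs [MFF] introduced the formal singular vectors
$$w(1)=f_{i_l}^{c_l}\cdots f_{i_1}^{c_1}v_\lambda$$
of weight $w\cdot\lambda$, with complex exponents, for symmetrizable Kac–Moody algebras. See also [FM].

Xu [Xu] proved that these vectors span all formal solutions for $\mathfrak{sl}_n$. Xiao [Xi] extended this to all semisimple $\mathfrak g$, in three theorems:

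- **A.** The group $W$ acts on the space of formal series.
- **B.** The solutions are spanned by the $w(1)$, and are unique up to a scalar in each weight.
- **C.** A nonzero solution of weight $\mu$ is a polynomial exactly when $\mu$ is strongly linked to $\lambda$.

This is the strongest classification of formal solutions that I know of. In infinite type, Kac and Kazhdan [KK] determined the weights of the *polynomial* solutions. Musson [M] recently studied the coefficients of the corresponding Šapovalov elements. Kent [Ke] constructed formal singular vectors for the Virasoro algebra and gave a uniqueness argument for them.

### New results

Define the Casimir quadric
$$\mathcal Q(\lambda)=\{\mu\in\lambda+Q_{\mathbb C}: |\mu+\rho|^2=|\lambda+\rho|^2\}.$$
In affine type, let $\delta$ be the minimal positive imaginary root and put $\kappa=(\lambda+\rho|\delta)$. The critical level is $\kappa=0$. In finite and affine type, let $\mathcal E$ be the multiset of positive exponents of $\mathfrak g$. In indefinite type put
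$$v_j=\dim\mathfrak g_{j+1}-\dim\mathfrak g_j+\delta_{j,1}.$$

**Theorem 1.** *Let $A$ be indecomposable and symmetrizable, and let $\lambda\in\mathfrak h^*$ be arbitrary. Then $H^\bullet(\lambda,\mu)=0$ unless $\mu$ lies in the set $\mathcal L(\lambda)$ below. For every $\mu\in\mathcal L(\lambda)$, the series $\Pi_{\lambda,\mu}$ is as follows.*

| | Type | $\mathcal L(\lambda)$ | $\Pi_{\lambda,\mu}(u,q)$ |
|---|---|---|---|
| (a) | finite | $W\cdot\lambda$ | $\prod_{j\in\mathcal E}(1+uq^j)$ |
| (b) | affine, $\kappa\ne0$ | $\mathcal Q(\lambda)$ | $1+uq$ |
| (c) | affine, $\kappa=0$ | $W\cdot\lambda+\mathbb C\delta$ | $\prod_{j\in\mathcal E}(1+uq^j)\prod_{j\in\mathcal E,\,j>1}(1-q^{j-1})^{-1}$ |
| (d) | indefinite | $\mathcal Q(\lambda)$ | $(1+uq)\prod_{j\ge1}(1-q^j)^{-v_j}$ |

*Twisted affine algebras are included. In* (d), *all $v_j$ are nonnegative and infinitely many are positive.*

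For decomposable $A$, the filtered cochain complex is the completed tensor product of those of the components, so the series multiply.

Xiao's Theorem B is the coefficient of $u^0$ in row (a). To my knowledge, rows (b)–(d) and the higher cohomology in row (a) are new. In rows (b)–(d) the full solution space has uncountable dimension, so the $w(1)$ never span it.

At noncritical level, all three of Xiao's theorems hold once $W$ is enlarged. Let $\overline W$ be the Zariski closure of the affine Weyl group in $GL(\mathfrak h^*)$. It is generated by $W$ and the complex translations
$$t_\gamma(\nu)=\nu+(\nu|\delta)\gamma-\big((\nu|\gamma)+\tfrac12|\gamma|^2(\nu|\delta)\big)\delta,\qquad\gamma\in Q_{\mathbb C}/\mathbb C\delta .$$
Write $\star$ for the extension of the product of $U(\bar{\mathfrak n})$ to formal series.

**Theorem 2.** *Let $\mathfrak g$ be affine and $\kappa\neq0$. For each $\mu\in\mathcal Q(\lambda)$ there is a unique solution $\Theta_{\lambda,\mu}$ of weight $\mu$ in which $x^{\lambda-\mu}$ has coefficient $1$. Moreover:*

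1. *Each coefficient of $x^{\mu-\lambda}\Theta_{\lambda,\mu}$ is given by a polynomial in $\lambda$, $\mu$ and $\kappa^{-1}$.*
2. *For $\mu,\nu\in\mathcal Q(\lambda)$, we have $\Theta_{\mu,\nu}\star\Theta_{\lambda,\mu}=\Theta_{\lambda,\nu}$.*
3. *The rule $g(F)=\Theta_{\mu,g\cdot\mu}\star F$, for $F$ of any weight $\mu$, defines a representation of $\overline W$ on $\widehat M_\lambda$. Simple reflections act by the usual complex powers of the $f_i$. The solution space is spanned by $\{g(1):g\in\overline W\}$.*
4. *The series $\Theta_{\lambda,\mu}$ is a polynomial if and only if $\mu$ is strongly linked to $\lambda$.*

Part 4 follows from uniqueness and [KK]. In rows (c) and (d), I do not determine the subspace of polynomial solutions.

### Method

We use the spectral sequence of the depth filtration. Its first page is governed by the centralizer of $\sum e_i$, in the spirit of [Ko] and [FF2]. In rows (a), (c) and (d), a filtered form of the Casselman–Osborne argument [CO] forces degeneration at that page. Row (b) rests on an exact formula for the next differential (Proposition 10).

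## 2. The completed module

Identify $\mathbb C[x_a]=S(\bar{\mathfrak n})$ with $U(\bar{\mathfrak n})$, and hence with $M_\lambda$, by symmetrization. Write $g=g_-+g_0+g_+$ for the triangular decomposition of $g\in\mathfrak g$. Put
$$X=\sum x_ae_a,\qquad Y=\sum\tau_af_a,$$
with formal variables $\tau_a$. Then $e^{(X|Y)}$ corresponds to $e^Yv_\lambda$.

The identity $ge^Y=e^Y(e^{-\operatorname{ad}Y}g)$ and the formula for the derivative of the exponential show that $g$ acts by

$$\pi_\lambda(g)=\Big(X\,\Big|\,\frac{\operatorname{ad}Y}{1-e^{-\operatorname{ad}Y}}\,(e^{-\operatorname{ad}Y}g)_-\Big)+\big(\lambda\,\big|\,(e^{-\operatorname{ad}Y}g)_0\big).\tag{1}$$

Here $\tau_a$ is replaced by $\partial_a=\partial/\partial x_a$ and placed to the right of the $x$'s.

Write $\log(e^Ye^{Y'})=Y+Y'+\sum\varphi_a(\tau,\tau')f_a$. Each $\varphi_a$ has order at least two. The product of $U(\bar{\mathfrak n})$ is

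$$F\star G=\sum_{\mathbf k}\frac{x^{\mathbf k}}{\mathbf k!}\operatorname{mult}\big(\varphi(\partial\otimes1,1\otimes\partial)^{\mathbf k}(F\otimes G)\big),\tag{2}$$

where $\mathbf k$ runs over finitely supported nonnegative multi-indices.

For nonsimple $a$ put $y_a=x_ax^{-\beta_a}$. The monomials of content $z$ are the $x^zy^{\mathbf k}$, and finitely many of them have any given depth. Call a linear operator on $\bigoplus\widehat S_z$ *regular* if it satisfies three conditions:

- it shifts content by a fixed amount;
- it lowers depth by a bounded amount;
- its matrix coefficients in the monomials $x^zy^{\mathbf k}$ are polynomials in $z$.

Define regular multilinear maps in the same way. Compositions of regular maps are regular.

**Continuation principle.** A regular map that vanishes on polynomials is zero. Indeed, $x^zy^{\mathbf k}$ is a polynomial whenever all $z_i$ are large integers, and such $z$ are Zariski dense. This device goes back to [MFF].

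For homogeneous $g$, formula (1) defines a regular operator, and (2) defines a regular bilinear map. To see this, note that only finitely many $\partial_a$ act nontrivially on the monomials $x^zy^{\mathbf k}$ with $\mathbf k$ fixed. So only finitely many terms with a given number of derivatives contribute, each polynomially in $z$. Since depth equals the height of the content minus the degree, the depth of a term tends to infinity with its number of derivatives.

By continuation, $\widehat M_\lambda$ is a $\mathfrak g$-module, $\star$ is associative, and $U(\bar{\mathfrak n})$ acts by left $\star$-multiplication. The formulas also give the following facts.

- **(F1)** The lowest-depth part of $F\star G$ is the ordinary product of the lowest-depth parts.
- **(F2)** The operator $\pi_\lambda(f_a)$ is $x_a$ plus terms that do not raise degree. Elements of $\mathfrak h\oplus\mathfrak n$ do not raise degree.
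- **(F3)** An element of $U(\bar{\mathfrak n})_{-\eta}$ of PBW degree at most $\ell$ raises depth by at least $\operatorname{ht}\eta-\ell$.

Using an ordered PBW basis, as in [Xi], gives an isomorphic module. The change of basis is the one-argument analogue of (2) built from $\log\prod_a e^{\tau_af_a}$. It is regular and equals the identity plus depth-raising terms, so it is invertible.

**Lemma 3.**

(i) *If $c=\langle\lambda+\rho,\alpha_i^\vee\rangle$, then $x_i^c\in\widehat M_\lambda$ is singular of weight $s_i\cdot\lambda$.*

(ii) *If $F\in\widehat M_\lambda$ is singular of weight $\mu$, then $G\mapsto G\star F$ is a homomorphism $\widehat M_\mu\to\widehat M_\lambda$.*

*Proof.* The identity
$$e_jx_i^c=\tfrac12\delta_{ij}|\alpha_i|^2\,c\,(\langle\lambda+\rho,\alpha_i^\vee\rangle-c)\,x_i^{c-1}$$
holds for $c\in\mathbb N$, hence for all $c$. This gives (i). Statement (ii) holds on polynomials $G$ by the universal property of $M_\mu$, and in general by continuation. ∎

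## 3. The principal centralizer

Put $e=\sum_{i=1}^n e_i$, and let $\mathfrak s=\bigoplus_{j\ge1}\mathfrak s_j$ be its centralizer in $\mathfrak n$. Since the Dynkin diagram is connected, $\mathfrak s_1=\mathbb Ce$. In finite and affine type, $\dim\mathfrak s_j$ is the multiplicity of $j$ in $\mathcal E$; see [Ko] and [K, Ch. 14].

**Lemma 4.** *Let $j\geq2$.*

- *In finite type, $\mathfrak g_j=[e,\mathfrak g_{j-1}]$.*
- *In affine type, $\mathfrak g_j=[e,\mathfrak g_{j-1}]\oplus\mathfrak s_j$.*
- *In indefinite type, $\mathfrak s_j=0$.*

The first two cases are classical. The argument below is related to the use of unitarity in [NO].

*Proof.* The contravariant Hermitian form $\langle\ ,\ \rangle$ is positive definite on $\mathfrak n$ [K, Thm. 11.7]. By [K, Thm. 4.3], there are $c_i>0$ such that, for $\eta=\sum c_i^2\alpha_i$, the numbers $(\eta|\alpha_i)$ are all positive, all zero, or all negative, according to the type.

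Put $e'=\sum c_ie_i$ and $f'=\sum c_if_i$. A diagonal automorphism takes $e$ to $e'$, so we may work with $e'$. The operators $\operatorname{ad}e'$ and $\operatorname{ad}f'$ are adjoint, and $[e',f']=\eta$. Hence, for $p\in\mathfrak g_j$,
$$\|[f',p]\|^2-\|[e',p]\|^2=\langle[\eta,p],p\rangle .$$
So on $\mathfrak g_j$, the map $\operatorname{ad}f'$ is injective in finite type, the two maps have the same kernel in affine type, and $\operatorname{ad}e'$ is injective in indefinite type. Finally, the kernel of $\operatorname{ad}f'$ on $\mathfrak g_j$ is the orthogonal complement of $[e',\mathfrak g_{j-1}]$. ∎

Choose a graded complement $V=\bigoplus_{j\ge2}V_j$ to $[e,\mathfrak n]$ in $\mathfrak g_{\ge2}$. It is zero in finite type. In affine type we take $V_j=\mathfrak s_j$.

In indefinite type, $\dim V_{j+1}=v_j$. The lattice points of the nonempty open cone $\{\eta=\sum\eta_i\alpha_i:\ \eta_i>0,\ (\eta|\alpha_i)<0\ \text{for all }i\}$ are roots [K, Thm. 5.4]. As $n\ge2$, the numbers $\dim\mathfrak g_j$ are unbounded. So infinitely many $v_j$ are positive.

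We use two theorems of Kostant [Ko]. Let $P_i$ be homogeneous free generators of the invariant polynomials on a finite-dimensional semisimple Lie algebra.

- **(K1)** The centralizer of a regular element is abelian, and the gradients $\nabla P_i$ at that element form a basis of it.
- **(K2)** For a principal $\mathfrak{sl}_2$-triple $(e_*,h_*,f_*)$, restriction identifies the invariant polynomials with the polynomial functions on $e_*+\ker\operatorname{ad}f_*$.

In finite type, $\mathfrak s$ is the full centralizer of $e$. So it is abelian, with basis $\nabla P_i(e)$.

In affine type we use the loop realization [K, Thms. 7.4 and 8.3]. There are a simple Lie algebra $\dot{\mathfrak g}$, a diagram automorphism $\sigma$ (possibly trivial), and a root of unity $\varepsilon$ of the same order, such that
$$\mathfrak g'/\text{centre}=\{p\in\dot{\mathfrak g}[t^{\pm1}]:p(\varepsilon t)=\sigma p(t)\}.$$
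Here $\mathfrak g'=[\mathfrak g,\mathfrak g]$, the variable $t$ has weight $\delta$, and $\mathfrak n$ consists of the polynomial loops with $p(0)\in\dot{\mathfrak n}$. The element $e(0)$ is principal nilpotent in both $\dot{\mathfrak g}$ and $\dot{\mathfrak g}^\sigma$.

Choose the generators $P_i$ for $\dot{\mathfrak g}$ so that $P_i\circ\sigma=\varepsilon_iP_i$ for scalars $\varepsilon_i$. Call $(i,m)$ *admissible* if $m\geq0$ and $\varepsilon^m\varepsilon_i=1$.

**Lemma 5.** *In affine type, $\mathfrak s$ is abelian and is spanned by the loops $t^m\nabla P_i(e(t))$ with $(i,m)$ admissible.*

*Proof.* The element $e(t)$ is regular at $t=0$, hence for generic $t$. The elements $e(t)$ with $t\ne0$ are conjugate up to scalars, by the principal grading. So $e(t)$ is regular for every $t\in\mathbb C$.

By (K1), $\mathfrak s$ is abelian, and each $p\in\mathfrak s$ is uniquely $\sum c_i(t)\nabla P_i(e(t))$. The $c_i$ are polynomials because the gradients are independent at every $t$. The condition $p(\varepsilon t)=\sigma p(t)$ says that only admissible powers of $t$ occur.

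Conversely, the listed loops commute with $e$. They lie in $\mathfrak n$ because the centralizer of $e(0)$ lies in $\dot{\mathfrak n}$. ∎

## 4. The complex and its first page

Put $z=\lambda-\mu$. The spaces $H^k(\lambda,\mu)$ are the cohomology of
$$C^k(\lambda,\mu)=\operatorname{Hom}_{\mathfrak h}(\Lambda^k\mathfrak n\otimes\mathbb C_\mu,\widehat M_\lambda).$$
Let $\psi_a$ be the odd variable dual to $e_a$. Give it content $\beta_a$ and depth $\operatorname{ht}\beta_a$. Cochains are then the formal series in $x,\psi$ of total content $z$. The depth of a monomial is still $\operatorname{ht}z$ minus its degree in $x$. The differential is
$$d=\sum_a\psi_a\pi_\lambda(e_a)+d_\Lambda=d_0+d_1+\cdots ,$$
where $d_\Lambda$ is the differential with trivial coefficients and $d_r$ raises depth by $r$.

Let $C_{\geq N}$ be the subcomplex of depth at least $N$. The complex $C$ is the inverse limit of the finite-dimensional complexes $C/C_{\geq N}$. By the Mittag-Leffler property, the filtration on cohomology is complete and separated, and the spectral sequence has $E_\infty=\operatorname{gr}H^\bullet$. We write $\bar d_r$ for its differentials.

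For $p\in\mathfrak n$ put $\partial_p=\sum_a(p|f_a)\partial_a$. By (1), the degree-preserving part of $\pi_\lambda(p)$ is
$$D_p=\sum_ax_a\partial_{[e_a,p]} .$$
With $\psi=\sum\psi_ae_a$, the operator $d_0$ is therefore the odd derivation given by
$$d_0X=[X,\psi],\qquad d_0\psi=-\tfrac12[\psi,\psi].\tag{3}$$
It kills the simple variables $x_i$. Setting them equal to $1$ identifies $(\operatorname{gr}C,d_0)$ with the differential graded algebra
$$\mathcal K=\mathbb C[x_a:a\text{ nonsimple}]\otimes\Lambda[\psi_a],$$
which is independent of $\lambda$ and $\mu$.

We need a standard observation. Consider a free graded-commutative algebra whose generators have positive depth, with finitely many in each depth. Let $\mathfrak m$ be its augmentation ideal, and equip it with a differential that is a derivation of depth $0$ or $1$. The filtration by powers of $\mathfrak m$ is finite in each depth. It gives a convergent spectral sequence whose first page is the free graded-commutative algebra on $H(\mathfrak m/\mathfrak m^2)$. We call this *linearization*.

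Let $E=\mathbb C[V]\otimes\Lambda\mathfrak s^*$, using graded duals. Here $V_j^*$ has depth $j-1$ and $\mathfrak s_j^*$ has depth $j$. Let $\xi\in\mathfrak s_1^*$ be dual to $e$.

**Proposition 6.** *There is an isomorphism of bigraded algebras $H(\mathcal K,d_0)\cong E$. Thus $E_1=E$.*

*Proof.* Let $v$ be the generic point of $V$. Define an algebra map $\operatorname{res}:\mathcal K\to E$ as follows. It sends $X$ to $e+v$. In finite and affine type, it sends $\psi_a$ to its restriction to $\mathfrak s$. In indefinite type, it sends $\psi$ to $\xi\,(e+v)$.

By (3), $\operatorname{res}\circ\, d_0=0$. In the first two types this holds because $\mathfrak s$ is abelian and contains $e$ and $V$. In indefinite type it is immediate.

The linear part of $d_0$ is dual to $\operatorname{ad}e:\mathfrak n\to\mathfrak g_{\geq2}$. The linear part of $\operatorname{res}$ is dual to the inclusion of two-term complexes
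$$(\mathfrak s\xrightarrow{\,0\,}V)\longrightarrow(\mathfrak n\xrightarrow{\operatorname{ad}e}\mathfrak g_{\ge2}).$$
This is a quasi-isomorphism by the definitions of $\mathfrak s$ and $V$. By linearization, so is $\operatorname{res}$. ∎

The Poincaré series of $E$ is the one stated in rows (a), (c) and (d). For these rows it remains to prove vanishing off $\mathcal L(\lambda)$ and degeneration on it.

## 5. Central elements and rows (a), (c), (d)

### 5.1. A filtered homotopy

A *series of weight $\gamma$ and order at most $\ell$* is a formal sum $Z=\sum_\eta Z_\eta$, where
$$Z_\eta\in U(\bar{\mathfrak n})_{\gamma-\eta}\,U(\mathfrak h)\,U(\mathfrak n)_\eta$$
has PBW degree at most $\ell$. It acts on every module in category $\mathcal O$. Call $Z$ *central* if it commutes with $\mathfrak g'$ on all such modules whose weights lie in $\lambda+Q_{\mathbb C}$.

We always assume that $\ell\ge2$, and that either $\gamma=0$ or $\mathfrak g$ is affine and $\gamma=m\delta$ with $m>0$. A central $Z$ then acts on $M_\mu$, for $\mu\in\lambda+Q_{\mathbb C}$, by a scalar $c_Z(\mu)$. This scalar is zero if $\gamma\ne0$.

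By (F2) and (F3), the sum $\sum\pi_\mu(Z_\eta)$ converges on $\widehat M_\mu$ to a regular operator. By continuation, this operator is $c_Z(\mu)$. Applying it to the vectors of Lemma 3(i) gives
$$c_Z(w\cdot\mu)=c_Z(\mu)\qquad(w\in W).\tag{4}$$

Let $\bar Z$ be the degree $\ell$ symbol of $Z$, with $\mathfrak h$ set to zero. Write the part of $\bar Z$ that is linear in $\mathfrak n$ as
$$g_Z(X)=\sum_aZ^a(x)\,e_a,\qquad Z^a\in S^{\ell-1}(\bar{\mathfrak n}).$$
If the symbol is viewed as a function on $\mathfrak g$, then $g_Z(X)$ is the $\mathfrak n$-component of its gradient at $X\in\mathfrak n$.

**Proposition 7.** *For central $Z$ there are maps $\iota_Z:C^k(\lambda,\mu)\to C^{k-1}(\lambda,\mu+\gamma)$ with*
$$d\iota_Z+\iota_Zd=c_Z(\lambda)-c_Z(\mu).\tag{5}$$
*They lower depth by at most $\ell-1+\operatorname{ht}\gamma$. The induced map on $\mathcal K$ is contraction with $g_Z(X)$, that is, $\iota_Z^0=\sum_aZ^a\,\partial/\partial\psi_a$.*

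*Proof.* **The resolution.** Let $\mathcal R_k=U(\mathfrak n)\otimes\Lambda^k\mathfrak n$ be the standard resolution of the trivial $\mathfrak n$-module. Put $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Then
$$\mathcal N=U(\mathfrak g)\otimes_{U(\mathfrak b)}(\mathcal R\otimes\mathbb C_\mu)=U(\bar{\mathfrak n})\otimes\mathcal R$$
resolves $M_\mu$, and $C=\operatorname{Hom}_{\mathfrak g}(\mathcal N,\widehat M_\lambda)$. Denote the differential of $\mathcal N$ by $b$.

Filter $\mathcal N$ by *order*, meaning total PBW degree plus exterior degree. Let $\widehat{\mathcal N}$ be the span of the formal sums $\sum_\eta w_\eta$, where the $w_\eta\in U(\bar{\mathfrak n})\otimes\mathcal R_\eta$ have a common weight and bounded order. Here $\mathcal R_\eta$ is the weight $\eta$ part of $\mathcal R$.

Discarding the terms with $\operatorname{ht}\eta\geq N$ gives a quotient complex in category $\mathcal O$. Checking in these quotients shows that $Z:\mathcal N\to\widehat{\mathcal N}$ commutes with $b$ and with $\mathfrak g'$.

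The associated graded differential $\bar b$ is the Koszul differential of $S(\mathfrak n)\otimes\Lambda\mathfrak n$. It is exact in each weight $\eta\neq0$. Hence, in the augmented complex $\widehat{\mathcal N}\to M_\mu$, every cycle is the boundary of an element of no greater order.

**The homotopy.** Every monomial of $\bar Z$ has a factor in $\mathfrak n$, because its weight is $\gamma\ge0$. So $\bar Z=\bar b\zeta$ for some $\zeta$ of weight $\gamma$, exterior degree one and order $\ell$. The part of $\zeta$ with no factor from $S^{>0}(\mathfrak n)$ is necessarily $\sum Z^a\otimes e_a$.

We construct $\mathfrak g'$-linear maps $\Gamma:\mathcal N_k\to\widehat{\mathcal N}_{k+1}$ of weight $\gamma$ with
$$b\Gamma+\Gamma b=Z-c_Z(\mu),$$
such that $\Gamma(1\otimes\omega)$ has order at most $\ell+k$, with symbol $\zeta\wedge\omega$ in that order.

Suppose this has been done below degree $k$, and let $\omega$ belong to a weight basis of $\Lambda^k\mathfrak n$. The element
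$$w=(Z-c_Z(\mu))(1\otimes\omega)-\Gamma b(1\otimes\omega)$$
is a cycle of the augmented complex. It has order at most $\ell+k$, and its symbol is
$$\bar Z\omega-\zeta\wedge\bar b\omega=\bar b(\zeta\wedge\omega).$$
Lift $\zeta\wedge\omega$ to an element $w'$. Then $w-bw'$ is a cycle of order less than $\ell+k$, so it equals $bw''$ with $w''$ of order less than $\ell+k$. Put $\Gamma(1\otimes\omega)=w'+w''$. This extends $\mathfrak g'$-linearly, since $\mathcal N_k$ is induced from $\mathfrak h\cap\mathfrak g'$ to $\mathfrak g'$ and $\gamma$ vanishes on $\mathfrak h\cap\mathfrak g'$.

**Passing to cochains.** By (F3), a cochain $\phi:\mathcal N_k\to\widehat M_\lambda$ extends termwise to a $\mathfrak g$-map on $\widehat{\mathcal N}_k$. It satisfies $\phi\circ Z=c_Z(\lambda)\phi$. So $\iota_Z\phi=\phi\circ\Gamma$ satisfies (5).

The element $\Gamma(1\otimes\omega)$ is a sum of terms $u_-u_+\otimes\omega'$, with $u_-\in U(\bar{\mathfrak n})$, $u_+\in U(\mathfrak n)$ and $\deg u_-+\deg u_+\le\ell-1$. By (F2), such a term raises the degree in $x$ by at most $\deg u_-$. The maximum $\ell-1$ is reached only by the terms $Z^a\otimes e_a\wedge\omega$ of the symbol. This proves the last two assertions. ∎

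### 5.2. Degeneration

Call a family $\mathcal Z$ of central series *sufficient* if the vectors $g_Z(e)$ span $\mathfrak s$, and all the functions $c_Z$ are invariant under translation by the weights of the members of $\mathcal Z$.

In indefinite type we consider only the family $\{\Omega/2\}$, where $\Omega$ is the Casimir operator [K, §2.5]. In every type,
$$g_{\Omega/2}(X)=X,\qquad c_\Omega(\mu)=|\mu+\rho|^2-|\rho|^2.\tag{6}$$

**Proposition 8.** *Let $\mathcal Z$ be sufficient, and put*
$$\mathcal L=\{\mu\in\lambda+Q_{\mathbb C}: c_Z(\mu)=c_Z(\lambda)\text{ for all }Z\in\mathcal Z\}.$$
*Then $H^\bullet(\lambda,\mu)=0$ for $\mu\notin\mathcal L$, and $\operatorname{gr}H^\bullet(\lambda,\mu)\cong E$ for $\mu\in\mathcal L$.*

*Proof.* If $\mu\notin\mathcal L$, then (5) makes the identity null-homotopic.

Next we compute the map $\bar\iota_Z$ induced by $\iota_Z^0$ on $E$. In indefinite type it is $\partial/\partial\xi$, by (6) and the definition of $\operatorname{res}$.

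In the other types, the leading part of (5) is $d_0\iota^0_Z+\iota^0_Zd_0=0$. Applied to $X$, it gives $[X,g_Z(X)]=0$. Write $g_Z(e+v)=g'+g''$, where $g'$ has components in $\mathfrak s$ and $g''$ has components in a graded complement of $\mathfrak s$. Since $\mathfrak s$ is abelian, $[e+v,g'']=0$. If $g''$ were nonzero, its component of lowest height would commute with $e$, which is impossible. So $g_Z(e+v)$ takes values in $\mathfrak s$, and $\bar\iota_Z$ is contraction with it.

In all types, the maps $\bar\iota_Z$ have no common kernel on $E^k$ for $k\geq1$. Indeed, take a nonzero $\omega\in E^k$, and let $\omega_0$ be its part of lowest polynomial degree on $V$. The part of $\bar\iota_Z\omega$ of that polynomial degree is the contraction of $\omega_0$ with $g_Z(e)$. These vectors span $\mathfrak s$, so some contraction is nonzero.

Now treat all $\mu\in\mathcal L$ together. The set $\mathcal L$ is stable under the shifts $\gamma$. By (5), each $\iota_Z$ anticommutes with $d$, so it induces a map of spectral sequences with a fixed shift in depth.

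Assume that $E_r=E$ for all $\mu\in\mathcal L$. We show that $\bar d_r=0$ on $E^k$ by induction on $k$, starting from $E^{-1}=0$. For $\omega\in E^k$ and every $Z$,
$$\bar\iota_Z\bar d_r\omega=-\bar d_r\bar\iota_Z\omega=0.$$
Since $\bar d_r\omega\in E^{k+1}$, it is zero. Thus $E_{r+1}=E$, and hence $E_\infty=E$. ∎

### 5.3. Sufficient families

**Row (a).** Take the symmetrizations of the $P_i$. They generate the centre of $U(\mathfrak g)$, and the family is sufficient by (K1). Harish-Chandra's theorem gives $\mathcal L=W\cdot\lambda$.

**Row (d).** By Lemma 4, $\mathfrak s=\mathbb Ce$. By (6), the family $\{\Omega/2\}$ is sufficient and $\mathcal L=\mathcal Q(\lambda)$.

**Row (c).** We use two known results.

First, the Feigin–Frenkel theorem [FF1, Fr] states that the centre of the critical-level vacuum vertex algebra of $\dot{\mathfrak g}$ contains vectors $S_i$ of conformal weight $\deg P_i$ with symbols $P_i\in S(t^{-1}\dot{\mathfrak g})$. By projection we may take them to be $\sigma$-eigenvectors.

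Second, critical-level $\mathfrak g$-modules in $\mathcal O$ are $\sigma$-twisted modules for this vertex algebra [L]; see also [S]. We use the standard commutator and product formulas for twisted modules [L, BK]. By the commutator formula, the modes of a central vector commute with $\mathfrak g'$. The product formula expresses the field of $a_{(-j-1)}B$, for a $\sigma$-eigenvector $a\in\dot{\mathfrak g}$, as a sum of two parts:

- the normally ordered product of the $j$th divided derivative of the current $a$ with the field of $B$;
- a finite combination of the fields of $a_{(l)}B$, $l\geq0$, multiplied by powers of the coordinate.

The vectors $a_{(l)}B$ have PBW degree at most that of $B$. In a mode of a normally ordered product, the height of the right-hand factor tends to infinity along the sum. By induction, the modes of a vector of PBW degree $\ell$ are series of order at most $\ell$ in the sense of §5.1. They involve only $\mathfrak g'$, and their symbols are computed as if the currents commuted.

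For admissible $(i,m)$, let $Z_{i,m}$ be the mode of $S_i$ of weight $m\delta$. After rescaling, its symbol is the function
$$p\longmapsto\text{constant term of }t^mP_i(p(t))$$
on the loop algebra. So $g_{Z_{i,m}}(e)$ is a nonzero multiple of $t^m\nabla P_i(e(t))$, and these vectors span $\mathfrak s$ by Lemma 5.

Let $\mathfrak h_0$ and $W_0\subset W$ be the Cartan subalgebra and Weyl group of $\dot{\mathfrak g}^\sigma$. A critical weight $\mu$ is determined modulo $\mathbb C\delta$ by $\bar\mu=\mu|_{\mathfrak h_0}$. Each $c_{Z_{i,m}}(\mu)$ depends only on $\bar\mu$, so the family is sufficient. By (4), $W\cdot\lambda+\mathbb C\delta\subset\mathcal L$.

For the reverse inclusion, note that $P_i$ vanishes on $\dot{\mathfrak g}^\sigma$ unless $\varepsilon_i=1$. If $\varepsilon_i=1$, then $c_{Z_{i,0}}$ is a polynomial in $\bar\mu$ of degree at most $\deg P_i$, whose component of that degree is a nonzero scalar times $P_i|_{\mathfrak h_0}$. By (4), it is invariant under the dot action of $W_0$.

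The restrictions $P_i|_{\mathfrak h_0}$ generate $\mathbb C[\mathfrak h_0]^{W_0}$. Indeed, a principal triple of $\dot{\mathfrak g}^\sigma$ is principal in $\dot{\mathfrak g}$, and its slice in $\dot{\mathfrak g}^\sigma$ is an affine subspace of its slice in $\dot{\mathfrak g}$. So restriction of invariants is surjective by (K2).

By induction on degree, the $c_{Z_{i,0}}$ generate all polynomials invariant under the dot action of $W_0$. These separate $W_0$-orbits. Thus $\mathcal L\subset W_0\cdot\lambda+\mathbb C\delta$, which proves row (c).

## 6. The next differential and row (b)

For $p\in\mathfrak n$ put $L_ap=[f_a,p]_+$. We need the following identity, which is [K, Lemma 11.6] transported by the Chevalley involution.

**Lemma 9.** *For $p\in\mathfrak g_\beta$ with $\beta>0$, we have $\sum_a[e_a,L_ap]=(2\rho-\beta|\beta)\,p$.*

Let $L_a^*$ be the even derivation of $\Lambda[\psi]$ that sends a one-form $\phi$ to $\phi\circ L_a$. Define
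$$\theta=\frac{\lambda+\mu}2+\rho,\qquad B=\sum_a\partial_aL_a^*,\qquad \Delta=\sum_c(\theta|\beta_c)\,\psi_c\partial_c .$$
Both operators preserve total content and raise depth by one.

**Proposition 10.** *In every type, on $C(\lambda,\mu)$,*
$$d_1=\Delta-\tfrac12[B,d_0].$$

*Proof.* Let $\mathsf w_x$ and $\mathsf w_\psi$ be the $\mathfrak h^*$-valued operators that measure content in the $x$'s and in the $\psi$'s.

By (1), the part of $\pi_\lambda(e_c)$ that lowers degree by one is
$$\tfrac12\big(X\,\big|\,[Y,[Y,e_c]_++[Y,e_c]_0]\big)-(\lambda|[Y,e_c]_0).$$
We have $[Y,e_c]_0=-\tau_c\beta_c$, and $(X|[Y,p])$ represents $-D_p$. Therefore
$$d_1=\sum_c\psi_c\Big(-\tfrac12\sum_aD_{L_ae_c}\partial_a+\big(\lambda-\tfrac12\mathsf w_x\,\big|\,\beta_c\big)\partial_c\Big).\tag{7}$$

Next use $d_0=\sum_b\psi_bD_{e_b}+d_\Lambda$ and $[\partial_a,D_p]=\partial_{[e_a,p]}$. They give
$$[B,d_0]=\sum_{a,c}\psi_c\,\partial_aD_{L_ae_c}+\sum_cT_c\,\partial_c,\tag{8}$$
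where
$$T_c=\sum_{a,b}([e_a,e_b]|f_c)\,\psi_bL_a^*+[L_c^*,d_\Lambda].$$
By Lemma 9,
$$\sum_a\partial_aD_{L_ae_c}=\sum_aD_{L_ae_c}\partial_a+(2\rho-\beta_c|\beta_c)\,\partial_c.\tag{9}$$

The operator $T_c$ is an odd derivation of $\Lambda[\psi]$, so it is determined by its values on one-forms. Apply it to a one-form $\phi$ and evaluate on $p,p'\in\mathfrak n$.

Since $\sum_a([e_a,p]|f_c)f_a=-[f_c,p]_-$, the first summand of $T_c$ gives
$$-\phi\big([[f_c,p]_-,p']_+\big)+\phi\big([[f_c,p']_-,p]_+\big).$$
The second summand gives $\phi\big(L_c[p,p']-[L_cp,p']-[p,L_cp']\big)$. By the Jacobi identity, this equals
$$\phi\big([[f_c,p]_-+[f_c,p]_0,\,p']_+\big)-\phi\big([[f_c,p']_-+[f_c,p']_0,\,p]_+\big).$$
The terms involving negative components cancel. Since $[f_c,p]_0=-\psi_c(p)\beta_c$, what remains is
$$T_c=-\psi_c\,(\mathsf w_\psi|\beta_c).\tag{10}$$

Combining (7)–(10) gives
$$d_1+\tfrac12[B,d_0]=\sum_c\psi_c\Big(\lambda+\rho-\tfrac12(\mathsf w_x+\mathsf w_\psi+\beta_c)\,\Big|\,\beta_c\Big)\partial_c .$$
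After $\partial_c$ has acted, $\mathsf w_x+\mathsf w_\psi$ equals $\lambda-\mu-\beta_c$. The right side is therefore $\Delta$. ∎

Now let $\mathfrak g$ be affine, and put $h=\operatorname{ht}\delta$. Note that $(\theta|\delta)=\kappa$.

**Lemma 11.** *For $p\in\mathfrak s_j$ with $j\geq2$,*
$$[\theta,p]\equiv\frac{j\kappa}{h}\,p\pmod{[e,\mathfrak g_{j-1}]}.$$

*Proof.* The annihilator of $[e,\mathfrak g_{j-1}]$ in $\mathfrak g_{-j}$ consists of the elements $p'$ that commute with $e$. For such $p'$, the element $[p,p']\in\mathfrak h$ also commutes with $e$. It is therefore central, so $[p,p']=c\,\delta$ for a scalar $c$.

Choose $\rho^\vee\in\mathfrak h$ with $(\rho^\vee|\alpha_i)=1$ for all $i$. Pairing with $\rho^\vee$ gives $ch=j(p|p')$. Hence
$$([\theta,p]|p')=(\theta|[p,p'])=c\kappa=\frac{j\kappa}h(p|p').\qquad∎$$

**Proof of row (b).** If $\mu\notin\mathcal Q(\lambda)$, then (5) for $\Omega$ shows that the complex is acyclic. Let $\mu\in\mathcal Q(\lambda)$. This is equivalent to $(\theta|z)=0$, where $z=\lambda-\mu$.

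By Proposition 10, $\bar d_1$ is induced by $\Delta$. Identify $\mathcal K$ with the algebra of finite sums of monomials of content zero, so that $\operatorname{gr}C=x^z\mathcal K$. Then
$$\Delta(x^z\phi)=x^z\Big(\sum_iz_i(\theta|\alpha_i)\,x_i^{-1}\psi_i\,\phi+\Delta\phi\Big).$$
The class of $x_i^{-1}\psi_i$ in $E$ is $\xi$. So the first term induces multiplication by $(\theta|z)\xi=0$. The second term is a derivation of $\mathcal K$, and it anticommutes with $d_0$ by (3). Hence $\bar d_1$ is a derivation of $E$.

We compute its linear part. Modulo decomposable elements, $\Delta$ sends the generator $x_a$ of $\mathcal K$ to $(\theta|\beta_a)\psi_a$. That is, its linear part is dual to $\operatorname{ad}\theta$.

Let $\chi\in V_j^*$, and choose a cocycle $F\in\mathcal K^0$ of depth $j-1$ with $\operatorname{res}F=\chi$. The linear part $F'$ of $F$ is a functional on $\mathfrak g_j$ that extends $\chi$ and kills $[e,\mathfrak g_{j-1}]$. By Lemma 11, the linear part of $\bar d_1\chi$ is
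$$p\longmapsto F'([\theta,p])=\frac{j\kappa}{h}\chi(p),\qquad p\in\mathfrak s_j=V_j.$$
Since $\kappa\ne0$, this is an isomorphism $V_j^*\to\mathfrak s_j^*$ for every $j\geq2$. The linearized complex therefore has cohomology $\mathbb C\xi$. By linearization, $E_2$ is bounded in each bidegree by $\mathbb C\oplus\mathbb C\xi$.

Both classes survive. A derivation kills $1$, and only $1$ could hit $\xi$. Also $\bar d_1\xi=0$, because $E^2$ has no element of depth two. The later differentials raise depth by at least two, so they vanish. Thus $\Pi_{\lambda,\mu}=1+uq$.

This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

By row (b), $H^0(\lambda,\mu)$ is a line whose nonzero elements have a nonzero term of depth zero. This gives the existence and uniqueness of $\Theta_{\lambda,\mu}$.

**(1)** Let $\mathcal X$ be the reduced variety of pairs $(\lambda,\mu)$ with $\kappa\neq0$ and $\mu\in\mathcal Q(\lambda)$. It is closed in the affine variety $\{\kappa\ne0\}\subset\mathfrak h^*\times\mathfrak h^*$. Fix $N\ge0$. By formula (1), the map
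$$d:C^0/C^0_{\geq N+2}\longrightarrow C^1/C^1_{\geq N+2}$$
is a finite matrix with entries polynomial in $\lambda$ and $\mu$.

We claim that its kernel is spanned by $\Theta_{\lambda,\mu}$ and the $d_0$-cocycles of depth $N+1$. Take an element of the kernel, and subtract a multiple of $\Theta_{\lambda,\mu}$ to remove its term of depth zero. If the leading term of the remainder had depth between $1$ and $N$, it would give a nonzero class of positive depth in $E_2^0$. There is no such class, which proves the claim.

The kernel thus has constant dimension, so it is an algebraic vector subbundle over $\mathcal X$. Near any point, choose a section whose coefficient of depth zero is nonzero, and divide by that coefficient. The result agrees with $\Theta_{\lambda,\mu}$ through depth $N$. So the coefficients of $\Theta_{\lambda,\mu}$ are regular functions on $\mathcal X$. Such functions are restrictions of polynomials in $\lambda$, $\mu$ and $\kappa^{-1}$.

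**(2)** By Lemma 3(ii), $\Theta_{\mu,\nu}\star\Theta_{\lambda,\mu}$ is singular of weight $\nu$. By (F1), its leading term is $x^{\lambda-\nu}$. Uniqueness gives the identity.

**(3)** The group $\overline W$ fixes $\delta$ and preserves the form, and $Q_{\mathbb C}=\delta^\perp$. So $g\cdot\mu\in\mathcal Q(\mu)$ for all $g\in\overline W$. Part (2) and $\Theta_{\mu,\mu}=1$ show that the rule defines a representation. By Lemma 3(i),
$$\Theta_{\mu,s_i\cdot\mu}=x_i^{\langle\mu+\rho,\alpha_i^\vee\rangle},$$
so simple reflections act by the usual complex powers.

Given $\mu\in\mathcal Q(\lambda)$, put $\gamma=(\mu-\lambda)/\kappa$. Then $t_\gamma\cdot\lambda$ lies on $\mathcal Q(\lambda)$ and on the line $\mu+\mathbb C\delta$. Since $\kappa\ne0$, that line meets the quadric only at $\mu$. Hence $t_\gamma(1)=\Theta_{\lambda,\mu}$, and the vectors $g(1)$ span all solutions.

**(4)** By uniqueness, $\Theta_{\lambda,\mu}$ is a polynomial exactly when $M_\lambda$ has a singular vector of weight $\mu$. By [KK], this holds exactly when $\mu$ is reached from $\lambda$ by finitely many steps $\nu\mapsto\nu-m\beta$, where $\beta$ is a positive root, $m$ is a positive integer and
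$$2(\nu+\rho|\beta)=m(\beta|\beta).$$
Imaginary roots cannot occur when $\kappa\neq0$. So the condition is strong linkage. ∎

### Example: the pole at the critical level

Let $\mathfrak g$ have type $A_2^{(1)}$, with $|\alpha_i|^2=2$ and indices taken modulo $3$. Put $l_i=(\lambda+\rho|\alpha_i)$ and $m_i=(\mu+\rho|\alpha_i)$, and let
$$\Psi(l)=(l_0-l_1)(l_1-l_2)(l_2-l_0).$$
Use the vectors $[f_i,f_{i+1}]$ as the basis of $\mathfrak g_{-2}$. Then the three coefficients of depth one in $\Theta_{\lambda,\mu}$ have sum
$$\frac{\Psi(m)-\Psi(l)}{18\kappa}+\frac16\sum_iz_i(l_{i+1}-l_{i-1}).$$

To check this, note that both the sum and the displayed expression vanish at $\mu=\lambda$. When $\mu$ is replaced by $s_i\cdot\mu$, the sum increases by $\frac12m_i(z_{i+1}-z_{i-1})$, by formula (2). The displayed expression increases by the same amount, because
$$\Psi(s_im)-\Psi(m)=-3\kappa\,m_i(m_{i+1}-m_{i-1}).$$
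So the two agree on $W\cdot\lambda$, which is Zariski dense in $\mathcal Q(\lambda)$. In particular, the factor $\kappa^{-1}$ in Theorem 2(1) cannot be removed in general.
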